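# Inverse problem for gl(N) lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the inverse separating map of the classical gl(N) Heisenberg lattice in closed form, for every $N$, every number of sites and arbitrary conjugacy classes of the local spins. Each spin is expressed through ratios of determinants in the separation variables. The map factorizes into a chain of rational canonical maps. For a generic twist we obtain the generating function of each factor as an explicit sum over a triangular array of polynomials. For $N=2$ its equations reduce to those of Kuznetsov.

## 1 Introduction

For a lattice with local spins $X_1,\dots,X_n$ and separation variables $(\mathbf u,\mathbf v)$, write
$$\mathcal S_n:\ (X_1,\dots,X_n)\mapsto(\mathbf u,\mathbf v)\tag{1.1}$$
for the separating map. The inverse problem asks for an explicit description of $\mathcal S_n^{-1}$.

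For $2\times2$ Lax matrices, Kuznetsov [1] solved it by the factorized separation chain
$$\mathcal S_n^{-1}=\mathcal B_1\circ\cdots\circ\mathcal B_n .\tag{1.2}$$
The map $\mathcal B_m$ splits off the $m$th spin and passes to the separation variables of the remaining $m-1$ sites. He showed that it is rational and canonical, and found its generating function. He gave closed formulae for all the spins in the case of three sites with vanishing parameters. The chain is the classical form of a recursion due to Sklyanin, which Kharchev and Lebedev [2] applied to the quantum Toda lattice. Inverse problems for other $2\times2$ models were studied in [3, 4, 5].

In higher rank, the direct map was constructed by Sklyanin [6] for $N=3$ and by Scott [7] and Gekhtman [8] for all $N$. The linear bracket was treated by Adams, Harnad and Hurtubise [9]. Hurtubise and Markman [10] identified symplectic leaves of the quadratic bracket birationally with Hilbert schemes of points, so the existence of a rational inverse is known for general leaves. Bertola [11] recently recovered a Lax matrix from its spectral curve and divisor by a residue formula. Derkachov and Valinevich [12] built the quantum separating kernel for $SL(3,\mathbb C)$. For $N>2$ we know of no closed formula for the individual spins, and of no generating function for $\mathcal B_m$.

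The present paper supplies both, for all $N$, all $n$ and all conjugacy classes of the spins.

1. Every spin is given by
$$X_k=E^{-1}\left(\Gamma_k+T_{k-1}-T_k\right)E ,\tag{1.3}$$
where $E$ and $\Gamma_k$ are constant and the entries of $T_k$ are ratios of determinants in the separation variables. We determine the exact domain of this formula (Theorem 1). The twist may be singular.
2. The chain (1.2) exists and is unique, and its factors are birational and canonical.
3. For a generic twist, $\mathcal B_m$ has an explicit generating function built from $z(\log z-1)$ (Theorem 2).

The generating function contains auxiliary variables, and we prove that it defines $\mathcal B_m$ near a generic point. We do not classify its other stationary points. Quantization and the DST and Toda limits are not treated.

Two ingredients come from elsewhere. Passing the spectral curve through the separated points by interpolation is a standard device [13]; we apply it to rows of the adjugate matrix, with divisibility conditions at each site. The determinants of Section 6 are Fock–Goncharov coordinates of a triple of flags [14]. For a constant matrix they occur in the cluster structure of Gekhtman, Shapiro and Vainshtein [15]. Here they depend on the spectral parameter, and their zeros are the arguments of the generating function.

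Section 2 defines the model, and Sections 3 and 4 describe its separation and lattice representations. Section 5 solves the inverse problem and Section 6 derives the generating function. Sections 7 and 8 work out $N=2$ and $N=3$. The Appendix proves the statements on general position used in Section 6.

## 2 Quadratic algebra and the model

Vectors are rows unless called columns, and $\det(a_1,\dots,a_N)$ is the determinant with the indicated rows. The sum of the zeros of a polynomial $f(u)$ is $\sigma(f)$. "Generic" means outside a proper algebraic subset.

Let $\mathcal P$ be the flip of $\mathbb C^N\otimes\mathbb C^N$, $N\ge2$. The Sklyanin bracket
$$\{L(u)\stackrel{\otimes}{,}L(u')\}=\frac1{u-u'}\,\big[\mathcal P,\ L(u)\otimes L(u')\big]\tag{2.1}$$
is satisfied by
$$L(u)=L_n(u)=(u-X_n)\cdots(u-X_1)\,K .\tag{2.2}$$
Here $K$ is a constant twist, different spins commute, and each spin obeys
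$$\{X_{ij},X_{kl}\}=\delta_{il}X_{kj}-\delta_{kj}X_{il}.\tag{2.3}$$
The integrals of motion are the coefficients of $R(u,w)=\det(w-L(u))$.

The spin $X_m$ ranges over an arbitrary conjugacy class $\mathcal O_m\subset\mathrm{gl}(N,\mathbb C)$. The phase space is $\mathcal M=\mathcal O_1\times\dots\times\mathcal O_n$, and we denote its dimension by $2g$. Inhomogeneities are absorbed in the eigenvalues, which may coincide in any way. Let $C$ be the set of all eigenvalues of all the spins.

A class is determined by its determinantal divisors: $d^{(m)}_r(u)$ is the monic greatest common divisor of the $r\times r$ minors of $u-X_m$, and $d_0^{(m)}=1$. Put
$$\varepsilon^{(m)}_r=\frac{d^{(m)}_r}{d^{(m)}_{r-1}},\qquad \nu^{(m)}_r=r-\deg d^{(m)}_r,\qquad D_r=\prod_{m=1}^n d^{(m)}_r .\tag{2.4}$$
Then $\nu_r^{(m)}\ge0$ and $\nu^{(m)}_0=\nu^{(m)}_N=0$. The Smith form of $u-X_m$ is $\varepsilon^{(m)}=\mathrm{diag}(\varepsilon_1^{(m)},\dots,\varepsilon_N^{(m)})$. By the Frobenius formula, the centralizer of $X_m$ has dimension $N+2\sum_{r<N}\deg d_r^{(m)}$. Hence
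$$g=\sum_{m=1}^n\sum_{r=1}^{N-1}\nu_r^{(m)} .\tag{2.5}$$
By the Cauchy–Binet formula, the exterior power $\Lambda^rL$ is divisible by $D_r$.

We assume that $K$ has a cyclic vector $e$, so that $e,eK,\dots,eK^{N-1}$ are independent. Define the matrix $E$ with rows $E_0,\dots,E_{N-1}$ by
$$e\,\mathrm{adj}(z-K)=\sum_{r=0}^{N-1}z^{N-1-r}E_r .\tag{2.6}$$
It is invertible, because $E_r$ equals $eK^r$ plus a combination of $e,\dots,eK^{r-1}$.

## 3 Separation representation

Sklyanin's polynomial is
$$B(u)=\det(e,eL,\dots,eL^{N-1}).\tag{3.1}$$
It has degree $nN(N-1)/2$ and leading coefficient $\det E$. The identity
$$eL\wedge\dots\wedge eL^r=(e\wedge\dots\wedge eL^{r-1})\,\Lambda^rL$$
and (2.5) give
$$B(u)=\det E\cdot D_1(u)\cdots D_{N-1}(u)\prod_{i=1}^g(u-u_i).\tag{3.2}$$
Let $\mathcal M^\circ\subset\mathcal M$ be the open set where the $u_i$ are distinct and lie outside $C$. Section 5 shows that it is not empty.

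On $\mathcal M^\circ$ the matrix in (3.1) has corank one at $u_i$. Its kernel is invariant under $L(u_i)$ by the Cayley–Hamilton theorem. So the kernel is spanned by a column $\psi_i$ with
$$L(u_i)\psi_i=w_i\psi_i,\qquad e\psi_i=0 .\tag{3.3}$$
The vectors $eL(u_i)^r$ span the annihilator of $\psi_i$. Therefore
$$\text{the minimal polynomial of $e$ under $L(u_i)$ is }\ R(u_i,z)/(z-w_i).\tag{3.4}$$
The matrix $\mathrm{adj}(w-L)$ is the value at $z=L$ of $\big(R(u,w)-R(u,z)\big)/(w-z)$. Thus
$$e\,\mathrm{adj}\big(w_i-L(u_i)\big)=0 .\tag{3.5}$$

The pairs $(u_i,w_i)$ satisfy
$$\{u_i,u_j\}=\{w_i,w_j\}=0,\qquad\{u_i,w_j\}=\delta_{ij}w_j .\tag{3.6}$$
These brackets go back to [6, 7, 8]. We include a proof that covers all classes.

Let $\mathcal N_i$ be the space of rows $\eta$ with $\eta(L(u_i)-w_i)\in\mathbb Ce$. It has dimension two, because the solutions of (3.3) form a line. Varying (3.3), with $L'=dL/du$, we get
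$$\eta\,\big(\delta L(u_i)+L'(u_i)\,\delta u_i-\delta w_i\big)\,\psi_i=0,\qquad\eta\in\mathcal N_i .$$

The forms $\eta\psi_i$ and $\eta L'(u_i)\psi_i$ are independent on $\mathcal N_i$. Otherwise there are $(a,b)\ne(0,0)$ and a column $\psi'$ with $(L-w_i)\psi'=(b-aL')\psi_i$ and $e\psi'=0$. If $a\neq0$, the matrix in (3.1) at $u_i+at$ annihilates $\psi_i+t\psi'$ modulo $t^2$. If $a=0$, that matrix has corank at least two at $u_i$. In both cases $u_i$ would be a multiple zero of $B$.

Hence there are $\eta_i,\eta_i'\in\mathcal N_i$ with $\eta_i\psi_i=\eta_i'L'\psi_i=0$ and $\eta_iL'\psi_i=\eta_i'\psi_i=1$. Then
$$\delta u_i=-\eta_i\,\delta L(u_i)\,\psi_i,\qquad\delta w_i=\eta_i'\,\delta L(u_i)\,\psi_i .$$
For constant vectors, (2.1) reads
$$\{\eta L(u)\psi,\ \eta'L(u')\psi'\}=\frac{(\eta'L(u)\psi)(\eta L(u')\psi')-(\eta L(u)\psi')(\eta'L(u')\psi)}{u-u'} .$$
For the data at two different points $u_i$ and $u_j$, both products equal $w_iw_j(\eta'\psi_i)(\eta\psi_j)$, so the bracket vanishes. At a single point, with $\eta=\eta_i$ and $\eta'=\eta_i'$, the limit is $-w_i$. This proves (3.6).

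For invertible $K$ we set
$$\mathrm e^{v_i}=\det L(u_i)/w_i ,\tag{3.7}$$
which is the convention of [1] when $N=2$. For singular $K$ we set $\mathrm e^{v_i}=1/w_i$; Section 5 shows that $w_i\ne0$. In both cases $(\mathbf u,\mathbf v)$ are canonical, with $\{v_i,u_j\}=\delta_{ij}$.

## 4 Lattice representation

We use the standard realization of a conjugacy class as a twisted cotangent bundle. Let $\prod_s(u-\xi_s)$ be the minimal polynomial of $X=X_n$, with its linear factors in a fixed order. The kernels $V_s$ of $\prod_{t\le s}(X-\xi_t)$ form a flag, and $X$ acts on $V_s/V_{s-1}$ as the scalar $\xi_s$. The dimensions $\mu_s$ of these quotients are the column lengths of the Jordan diagrams, so $\dim\mathcal O_n=N^2-\sum\mu_s^2$.

Parameterize the flags by $Y(q)=U(q)Y_0$. Here $U(q)$ is block upper unitriangular with off-diagonal entries $q_a$, the matrix $Y_0$ is constant with $\det Y_0=1$, and $V_s$ is spanned by the first $\mu_1+\dots+\mu_s$ rows of $Y$. Then $YXY^{-1}$ is block lower triangular with scalar diagonal blocks. Let $c_1,\dots,c_N$ be its diagonal entries and $y_1,\dots,y_N$ the rows of $Y$. Thus
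$$y_jX\equiv c_jy_j\pmod{y_1,\dots,y_{j-1}} .\tag{4.1}$$
Define the momenta by
$$\sum_ap_a\,dq_a=\mathrm{tr}\,(XY^{-1}dY).\tag{4.2}$$

For fixed $q$, the $p_a$ are affine coordinates on the space of all $X$ of this block triangular form. By the dimension count, $(q,p)$ are coordinates on a dense open part of $\mathcal O_n$. The form (4.2) is the usual primitive of the Kirillov form. Since (2.3) gives $\{\mathrm{tr}(X\xi),X\}=[X,\xi]$, its sign is such that $\{p_a,q_b\}=\delta_{ab}$.

We choose $Y_0$ so that $\det(e,y_1,\dots,y_{N-1})\ne0$ for generic $q$. The other sites are parameterized in the same way.

## 5 Inverse problem

In this section matrix indices run from $0$ to $N-1$. For $k=0,\dots,n$ put
$$D_{k,r}=\prod_{m\le k}d_r^{(m)}\prod_{m>k}d^{(m)}_{r+1},\qquad g_{k,r}=\sum_{m\le k}\nu_r^{(m)}+\sum_{m>k}\nu^{(m)}_{r+1}.\tag{5.1}$$
Then $\sum_rg_{k,r}=g$ and $\deg D_{k,r}+g_{k,r}=nr+n-k$. Introduce the functions
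$$\varphi^k_{r,j}(u,w)=u^j\,w^{N-1-r}D_{k,r}(u)\tag{5.2}$$
and the $g\times g$ determinant
$$\tau_k=\det\big(\varphi^k_{r,j}(u_i,w_i)\big),\qquad 1\le i\le g,\quad 0\le j<g_{k,r}.\tag{5.3}$$
Its rows are labelled by $i$ and its columns by $(r,j)$.

Let $\tau_k^{sr}$ be obtained from $\tau_k$ by replacing the column $(s,\,g_{k,s}-1)$ with the values of $\varphi^k_{r,\,g_{k,r}}$. Set $\tau_k^{sr}=0$ if $g_{k,s}=0$. Finally, let
$$(T_k)_{sr}=\frac{\tau_k^{sr}}{\tau_k},\qquad\Gamma_k=\mathrm{diag}\big(\sigma(\varepsilon^{(k)}_1),\dots,\sigma(\varepsilon^{(k)}_N)\big).\tag{5.4}$$

*An interpolation problem.* Take $g$ points $(u_i,w_i)$ with the $u_i$ distinct and outside $C$. Let $\omega_k(u,w)$ be the row with entries $w^{N-1-s}D_{k,s}(u)$. It does not vanish at these points, because its last entry does not. We look for a polynomial matrix $Q_k(u)$ such that
$$(Q_k)_{sr}=\delta_{sr}u^{g_{k,s}}+O(u^{g_{k,s}-1}),\qquad\omega_k(u_i,w_i)\,Q_k(u_i)=0\quad(1\le i\le g).\tag{5.5}$$
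Any solution has $\det Q_k=\prod_i(u-u_i)$, since this determinant is monic of degree $g$ and vanishes at every $u_i$.

Call a polynomial column $h(u)$ *small* if $\deg h_s<g_{k,s}$ for all $s$ and $\omega_kh$ vanishes at all the points. The condition $\tau_k\ne0$ says that every small column is zero. In that case Cramer's rule gives a unique solution of (5.5), and
$$(Q_k)_{sr}=\delta_{sr}u^{g_{k,s}}-(T_k)_{sr}\,u^{g_{k,s}-1}+\dots\tag{5.6}$$

Conversely, suppose that a solution exists and $h$ is small. The left kernel of $Q_k(u_i)$ is spanned by $\omega_k(u_i,w_i)$, so $Q_k^{-1}h$ has no poles. It is also $O(u^{-1})$ at infinity, hence zero. So (5.5) is solvable exactly when $\tau_k\neq0$.

*From the lattice to the points.* Take a point of $\mathcal M^\circ$. Write $L=SS'$ with $S=(u-X_n)\cdots(u-X_{k+1})$, and differentiate
$$\det(w-SS')=\sum_r(-1)^rw^{N-r}\,\mathrm{tr}\,(\Lambda^rS\,\Lambda^rS')$$
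with respect to the entries of $S'$. This shows that the coefficient of $w^{N-1-r}$ in $\mathrm{adj}(w-L)S$ is bilinear in the minors of $S$ of order $r+1$ and the minors of $S'$ of order $r$. It is therefore divisible by $D_{k,r}$.

After multiplication by $e$, this coefficient has leading term $u^{nr+n-k}E_r$. Together with (3.5) this gives
$$e\,\mathrm{adj}(w-L)\,(u-X_n)\cdots(u-X_{k+1})=\omega_k\,Q_k\,E ,$$
where $Q_k$ solves (5.5). In particular, all the $\tau_k$ are nonzero. Since $\omega_{k-1}=\omega_k\,\varepsilon^{(k)}$, consecutive matrices are related by
$$\varepsilon^{(k)}(u)\,Q_{k-1}(u)=Q_k(u)\,\big(u-EX_kE^{-1}\big).\tag{5.7}$$
Row $s$ on each side has degree $g_{k,s}+1$. Comparing the coefficients of $u^{g_{k,s}}$ by (5.6), we obtain
$$X_k=E^{-1}\left(\Gamma_k+T_{k-1}-T_k\right)E .\tag{5.8}$$

*From the points to the lattice.* Let $\mathcal U$ be the set of unordered $g$-tuples $(u_i,w_i)$ with the $u_i$ distinct and outside $C$, and with $\tau_0\cdots\tau_n\ne0$. It is open and dense, because for each $k$ the functions (5.2) are linearly independent. On $\mathcal U$ all $w_i$ are nonzero, since $g_{0,N-1}=0$ makes $\tau_0$ divisible by $w_1\cdots w_g$.

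Take a point of $\mathcal U$, solve (5.5), and define $X_k$ by (5.8). The columns of the difference of the two sides of (5.7) are small, so (5.7) holds. The matrices $Q_k$ and $Q_{k-1}$ have the same determinant and are invertible near $C$. Hence $u-X_k$ has Smith form $\varepsilon^{(k)}$, that is, $X_k\in\mathcal O_k$.

It remains to identify the separation variables of this lattice. Put $\mathbf a=\omega_nQ_nE$. Iterating (5.7) gives $\mathbf aL=\omega_0Q_0EK$. Consider the row $G=\mathbf a\,(w-L)$, which vanishes at all the points. The coefficient of $w^{N-r}$ in $G$ has degree at most $nr$. It is divisible by $D_r$, because $D_{n,r}$ and $D_{0,r-1}$ both equal $D_r$. The terms $w^{N-r}u^{nr}$ of $G$ add up to
$$e\,\mathrm{adj}(w-u^nK)\,(w-u^nK)=\det(w-u^nK)\,e .$$
If $\xi$ is a constant column with $e\xi=0$, then $G\xi$ has no such terms. It is therefore a combination of the $\varphi^0_{r,j}$ with $j<g_{0,r}$, and it vanishes because $\tau_0\ne0$. Thus
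$$\mathbf a\,(w-L)=\hat R(u,w)\,e\tag{5.9}$$
for a polynomial $\hat R$ that is monic of degree $N$ in $w$.

Expand (5.9) in powers of $w$. The coefficient of $w^{N-1-r}$ in $\mathbf a$ is $eL^r$ plus a combination of $e,\dots,eL^{r-1}$, and $e\hat R(u,L)=0$. The first fact gives $B=D_1\cdots D_{N-1}\det Q_n\det E$, which is (3.2) with the prescribed $u_i$. So $e$ is cyclic for generic $u$, and the second fact gives $\hat R=R$ and $\mathbf a=e\,\mathrm{adj}(w-L)$.

Both $\mathbf a$ and $R$ vanish at $(u_i,w_i)$. Hence $R(u_i,z)/(z-w_i)$, evaluated at $z=L(u_i)$, annihilates $e$. By (3.4), the prescribed $w_i$ is the eigenvalue in (3.3). We have proved the following.

**Theorem 1.** *Let the classes $\mathcal O_1,\dots,\mathcal O_n$ be arbitrary and let $e$ be cyclic for $K$. The separating map is a canonical bijection of $\mathcal M^\circ$ onto $\mathcal U$, and its inverse is (5.8).*

The factorized chain follows. Apply the theorem to the lattices $L_m$, $m\le n$, and put
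$$\mathcal B_m=(\mathcal S_{m-1}\times\mathrm{id})\circ\mathcal S_m^{-1}:\quad(\mathbf u,\mathbf v)\mapsto(\tilde{\mathbf u},\tilde{\mathbf v}\,|\,X_m).\tag{5.10}$$
In the variables $u_i$, $\mathrm e^{v_i}$, taken up to order, this map is birational and canonical. By the injectivity in Theorem 1, it is the only rational map for which $L_m=(u-X_m)L_{m-1}$. The maps (5.10) compose to (1.2).

## 6 Generating function

It is enough to treat $\mathcal B_n$. From now on $K$ is generic, $\tilde L=L_{n-1}$, and a tilde marks quantities built from $\tilde L$. We use the coordinates $(q,p)$ of the last spin and set $y_0=e$.

*The polynomials.* For nonnegative integers with $\alpha+\beta+\gamma=N$, let
$$\Delta_{\alpha\beta\gamma}(u)=\det\big(eL,\dots,eL^\alpha;\ y_0,\dots,y_{\beta-1};\ y_1L,\dots,y_\gamma L\big).\tag{6.1}$$
Its degree is $n\big(\alpha(\alpha+1)/2+\gamma\big)$. Its leading coefficient $\lambda_{\alpha\beta\gamma}(q)$ is obtained by replacing $L$ with $K$. The polynomial $\tilde\Delta_{\alpha\beta\gamma}$ uses the same $y_j$ and has the same leading coefficient. From the definition and (4.1),
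$$\begin{aligned}\Delta_{N-1,1,0}&=(-1)^{N-1}B,\\ \Delta_{\alpha0\gamma}&=(-1)^{\alpha-1}\det L\cdot\Delta_{\alpha-1,\gamma+1,0}\qquad(\alpha\geq1),\\ \Delta_{0\beta\gamma}&=\pi_\gamma\,\tilde\Delta_{0\beta\gamma},\qquad\pi_\gamma=(u-c_1)\cdots(u-c_\gamma).\end{aligned}\tag{6.2}$$
The first two identities also hold with tildes.

For each solution of $\alpha+\beta+\gamma=N-2$ we call
$$(f_1,f_2,f_3)=\big(\Delta_{\alpha+1,\beta+1,\gamma},\ \Delta_{\alpha+1,\beta,\gamma+1},\ \Delta_{\alpha,\beta+1,\gamma+1}\big)\tag{6.3}$$
a *triangle*. A zero is *fixed* if it lies in $C$, and *moving* otherwise. The Appendix proves two facts about a generic point of $\mathcal M$.

**(A)** All the $\lambda_{\alpha\beta\gamma}$ are nonzero. Two members of a triangle, for $L$ or for $\tilde L$, have no common moving zero.

**(B)** For $\beta\ge1$, the fixed zeros of $\tilde\Delta_{\alpha\beta\gamma}$ and $\Delta_{\alpha\beta\gamma}$ are, with multiplicities, those of
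$$\tilde D_{\alpha+\gamma}\prod_{r=1}^{\alpha-1}\tilde D_r\qquad\text{and}\qquad\pi_\gamma\,d^{[\gamma]}_\alpha\,\tilde D_{\alpha+\gamma}\prod_{r=1}^{\alpha-1}D_r ,\tag{6.4}$$
respectively. Here $d_\alpha^{[\gamma]}$ is the $\alpha$th determinantal divisor of $u-X_n$ on $\mathbb C^N/\langle y_1,\dots,y_\gamma\rangle$ for generic $p$.

When all the classes are regular, the two expressions (6.4) are simply $1$ and $\pi_\gamma$.

As independent variables we take $q$, the moving zeros of the $\Delta_{\alpha\beta\gamma}$ with $\alpha,\beta\ge1$, and the moving zeros of the $\tilde\Delta_{\alpha\beta\gamma}$ with $\beta\ge1$. By (6.2) and (6.4), they determine all the polynomials in the triangles. They include $\mathbf u$ and $\tilde{\mathbf u}$. The remaining zeros are the auxiliary variables $\mathbf x$.

*Equations at the zeros.* At a moving zero of $\Delta_{\alpha\beta\gamma}$, fact (A) shows that the rows of (6.1) satisfy one linear relation, unique up to a factor. Let $s_1,s_2,s_3$ be its coefficients at the last rows of the three groups. They are nonzero, again by (A).

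The polynomial $\Delta_{\alpha\beta\gamma}$ belongs to at most three triangles. In each of them, substitute the relation into one of the other two members and reorder the rows. This gives
$$\begin{aligned}\text{as }f_1\ \ (\alpha,\beta\ge1):&\quad-\frac{f_2}{f_3}=-\frac{\Delta_{\alpha,\beta-1,\gamma+1}}{\Delta_{\alpha-1,\beta,\gamma+1}}=(-1)^{\beta+1}\,\frac{s_2}{s_1},\\ \text{as }f_2\ \ (\alpha,\gamma\ge1):&\quad-\frac{f_3}{f_1}=-\frac{\Delta_{\alpha-1,\beta+1,\gamma}}{\Delta_{\alpha,\beta+1,\gamma-1}}=(-1)^{\beta+\gamma}\,\frac{s_1}{s_3},\\ \text{as }f_3\ \ (\beta,\gamma\ge1):&\quad-\frac{f_1}{f_2}=-\frac{\Delta_{\alpha+1,\beta,\gamma-1}}{\Delta_{\alpha+1,\beta-1,\gamma}}=(-1)^{\gamma+1}\,\frac{s_3}{s_2}.\end{aligned}\tag{6.5}$$

Multiply these ratios over all occurrences of a given variable in the triangles of $L$. There are four cases.

1. If $\alpha,\beta,\gamma\ge1$, all three ratios occur and their product is $1$.
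2. A moving zero of $\Delta_{\alpha\beta0}$ with $\alpha\ge1$ and $\beta\ge2$ is also a zero of $\Delta_{\alpha+1,0,\beta-1}$. The rows of the second determinant are those of the first multiplied by $L$. So the second relation has $s_1$ and $s_3$ equal to $s_1$ and $s_2$ of the first. The product is $(-1)^{\beta+1}(s_2/s_1)\cdot(-1)^{\beta-1}(s_1/s_2)=1$.
3. At a zero $u_i$ of $\Delta_{N-1,1,0}$, the relation is given by (3.4). The single ratio is $s_2/s_1=(-1)^{N-1}\det L(u_i)/w_i=(-1)^{N-1}\mathrm e^{v_i}$.
4. A moving zero $x$ of $\Delta_{0\beta\gamma}$ is shared with $\tilde\Delta_{0\beta\gamma}$. By (4.1), $\tilde s_2=s_2$ and $\tilde s_3=(x-c_\gamma)s_3$. So the ratio for $L$ divided by the ratio for $\tilde L$ is $1/(x-c_\gamma)$.

Cases 1–3 hold for $\tilde L$ as well.

*Integration.* Let $\Omega(z)=z(\log z-1)$. For $f=\lambda\prod_i(u-x_i)$ and $h=\mu\prod_j(u-z_j)$, define
$$\Phi(f,h)=\sum_{i,j}\Omega(x_i-z_j)+\sigma(f)\log\mu-\sigma(h)\log\big((-1)^{\deg f}\lambda\big).\tag{6.6}$$
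Terms $\Omega(x_i-z_j)$ in which both zeros are fixed are constant and are omitted. Then $\exp\partial_{x_i}\Phi=h(x_i)$ and $\exp\partial_{z_j}\Phi=1/f(z_j)$. Put
$$\Psi(f_1,f_2,f_3)=\Phi(f_1,f_2)+\Phi(f_2,f_3)+\Phi(f_3,f_1)+\mathrm i\pi\,\sigma(f_1f_2f_3).\tag{6.7}$$
The exponential of the derivative of $\Psi$ with respect to a zero of $f_1$ is $-f_2/f_3$, and cyclically.

Let $W$ be the sum of $\Psi$ over all triangles (6.3), and $\tilde W$ the same sum for $\tilde L$. The generating function is
$$F_n(\tilde{\mathbf u},q\,|\,\mathbf u;\mathbf x)=W-\tilde W+\sum_{\gamma=1}^{N-1}\Phi\big(\tilde\Delta_{0,N-\gamma,\gamma},\,u-c_\gamma\big)+\mathrm i\pi(N-1)\Big(\sum_iu_i-\sum_j\tilde u_j\Big).\tag{6.8}$$
The four cases above show that, at a generic point of $\mathcal M$,
$$\exp\frac{\partial F_n}{\partial x}=1\quad(x\in\mathbf x),\qquad\mathrm e^{v_i}=\exp\frac{\partial F_n}{\partial u_i},\qquad\mathrm e^{\tilde v_j}=\exp\Big(-\frac{\partial F_n}{\partial\tilde u_j}\Big).\tag{6.9}$$

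*The local momenta.* The function $F_n$ depends on $q$ only through the leading coefficients. Write $l=d\log\lambda(q)$ and $\rho=\sigma(\Delta)-\sigma(\tilde\Delta)$ for each polynomial. The form $\theta=\sum_a(\partial F_n/\partial q_a)\,dq_a$ is
$$\theta=\sum_{\text{triangles}}\big[\rho_1(l_2-l_3)+\rho_2(l_3-l_1)+\rho_3(l_1-l_2)\big]-\sum_{\gamma=1}^{N-1}c_\gamma\,l_{0,N-\gamma,\gamma}.\tag{6.10}$$
Since $L=u^n\big(1-u^{-1}\sum_mX_m+\dots\big)K$, on $\mathcal M$ we have
$$\rho_{\alpha\beta\gamma}=\frac{d}{dt}\Big|_{t=0}\log\Big(\Delta_{\alpha\beta\gamma}\big|_{L=(1+tX_n)K}\Big).\tag{6.11}$$
Thus $\theta$ depends only on $(q,p)$, and it is affine in $p$.

Near a generic point of $\mathcal M$, all zeros are holomorphic functions. By (6.9), the form $\sum v\,du-\sum\tilde v\,d\tilde u+\theta$ is closed there. Since $\mathcal B_n$ is canonical, $\theta+\sum p\,dq$ is closed as well. This form contains no $dp$, so its coefficients do not depend on $p$. We may therefore evaluate it at one convenient value of $p$.

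By (A), the flag of the $y_j$ is opposite to the flag of $e,eK,eK^2,\dots$. Choose $X_n$ diagonal in a basis adapted to both flags, with eigenvalues $c_1,\dots,c_N$. It has the block triangular form of Section 4, and it acts on $eK^r$ by $c_{N-r}$ modulo $e,\dots,eK^{r-1}$.

For this choice, replacing $K$ by $(1+tX_n)K$ changes the first and third groups of rows in (6.1) by triangular transformations. Hence (6.11) becomes
$$\rho_{\alpha\beta\gamma}=\sum_{i\le\alpha}A_i+\sum_{j\le\gamma}c_j,\qquad A_i=c_N+c_{N-1}+\dots+c_{N-i+1}.$$
The triangle (6.3) then contributes $A_{\alpha+1}(l_2-l_1)+c_{\gamma+1}(l_3-l_2)$ to (6.10). The first terms telescope at fixed $\alpha$, and the second at fixed $\gamma$. This leaves
$$\theta=\sum_{i=1}^{N-1}A_i\,(l_{i,0,N-i}-l_{i,N-i,0})-\sum_{j=1}^{N-1}c_j\,l_{N-j,0,j}.$$
Put $m_j=d\log\det(e,\dots,eK^{N-j-1},y_1,\dots,y_j)$, so that $m_0=0$. By (6.2), $l_{N-j,0,j}=m_j$ and $l_{N-j,j,0}=m_{j-1}$. Therefore
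$$\theta=\sum_{j=1}^{N-1}(c_{j+1}-c_j)\,m_j .$$

On the other hand, $X_n=c_N+\sum_{j<N}(c_j-c_{j+1})\Pi_j$, where $\Pi_j$ projects onto $\langle y_1,\dots,y_j\rangle$ along $\langle e,\dots,eK^{N-j-1}\rangle$. We have $\mathrm{tr}(\Pi_jY^{-1}dY)=m_j$ and $\det Y=1$. So (4.2) gives $\sum p\,dq=-\theta$ at this value of $p$, and hence at every value:
$$p_a=-\frac{\partial F_n}{\partial q_a}.\tag{6.12}$$

*The equations define the map.* Let $\Sigma$ be the set of $(\mathbf u,\tilde{\mathbf u},q,\mathbf x)$ that solve the first group of equations in (6.9). These equations are algebraic. The remaining equations and (6.12) map $\Sigma$ algebraically to the $4g$-dimensional space of $(\mathbf u,\mathrm e^{\mathbf v},\tilde{\mathbf u},\mathrm e^{\tilde{\mathbf v}},q,p)$.

On the smooth part of $\Sigma$, the form $\sum v\,du-\sum\tilde v\,d\tilde u-\sum p\,dq$ is locally exact. So the image of each irreducible component of $\Sigma$ is isotropic and has dimension at most $2g$.

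The graph of $\mathcal B_n$ has dimension $2g$, and it lifts to $\Sigma$ by taking the actual zeros for $\mathbf x$. A generic point of the lift lies only on components of $\Sigma$ that contain a whole component of the lift. By the dimension bound, these components map into the closure of the graph. The graph is open in its closure, so we have proved the following.

**Theorem 2.** *Let the classes $\mathcal O_1,\dots,\mathcal O_n$ be arbitrary and let $K$ be generic. Equations (6.9) and (6.12) hold at a generic point of the graph of $\mathcal B_n$, with $\mathbf x$ equal to the corresponding zeros. Every solution sufficiently close to such a point projects to the graph. Thus (6.8) is a generating function of $\mathcal B_n$.*

The other factors of the chain are generated by the same formula with $n$ replaced by $m$.

## 7 The sl(2) lattice

Let $N=2$ and $e=(1,0)$, and let the spins be non-scalar, with characteristic polynomials $\chi_m$. Then $g=n$, and $e$ is cyclic when $K_{12}\ne0$. With $\chi_{>k}=\chi_{k+1}\cdots\chi_n$, the $i$th row of $\tau_k$ is
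$$\big(w_i,\ u_iw_i,\ \dots,\ u_i^{n-k-1}w_i,\ \ \chi_{>k}(u_i),\ u_i\chi_{>k}(u_i),\ \dots,\ u_i^{k-1}\chi_{>k}(u_i)\big).$$

The local variables of [1], with $\kappa=1$, correspond to $y_1=(q,\mathrm i)$ and $y_2=(\mathrm i,0)$. In them $X_{12}=\mathrm ip$ and $X_{11}=c_2+qp$. The rows of $E$ are $(1,0)$ and $(-K_{22},K_{12})$. If $c_2^{(k)}$ denotes the eigenvalue $c_2$ of the $k$th spin, (5.8) gives
$$p_k=-\mathrm iK_{12}\Big(\frac{\tau^{01}_{k-1}}{\tau_{k-1}}-\frac{\tau_k^{01}}{\tau_k}\Big),\qquad q_k=-\mathrm i\,\frac{K_{22}}{K_{12}}+\frac1{p_k}\Big(\frac{\tau^{00}_{k-1}}{\tau_{k-1}}-\frac{\tau_k^{00}}{\tau_k}-c^{(k)}_2\Big).\tag{7.1}$$
These formulae hold for all $n$ and all values of the spins and inhomogeneities. For $n=k=3$ and $\chi_m=u^2$, the substitution $w_i=u_i^6\,\mathrm e^{-v_i}\det K$ turns them into (A.3) and (A.6) of [1].

The generating function has one triangle for each of $L$ and $\tilde L$. The only auxiliary polynomial is $H=\tilde\Delta_{011}$, of degree $n-1$ and with leading coefficient $K_{12}q+\mathrm iK_{22}$. We have
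$$W=\Psi\big(-B,\ \mathrm i\det L,\ (u-c_1)H\big),\qquad\tilde W=\Psi\big(-\tilde B,\ \mathrm i\det\tilde L,\ H\big).$$
Stationarity says that $B=(u-c_2)\tilde B$ at the zeros of $H$. When these zeros are simple, this condition and (6.12) give $pH=(u-c_2)\tilde B-B$, which eliminates $H$. The remaining equations are
$$p=K_{12}\,\frac{\sum u_i-\sum\tilde u_j-c_2}{K_{12}q+\mathrm iK_{22}},\qquad\mathrm e^{v_i}=\mathrm ip\,\frac{\det\tilde L(u_i)}{\tilde B(u_i)},\qquad\mathrm e^{\tilde v_j}=-\mathrm ip\,\frac{\det\tilde L(\tilde u_j)}{B(\tilde u_j)}.\tag{7.2}$$
They are equations (6.9)–(6.11) of [1].

## 8 The sl(3) lattice

Let $N=3$ and let all classes be regular, so that $g=3n$. The columns of $\tau_k$ are the values of
$$u^jw^2\quad(j<n-k),\qquad u^jw\quad(j<2n-k),\qquad u^j\chi_{>k}(u)\quad(j<2k),$$
and $\Gamma_k=\mathrm{diag}(0,0,\mathrm{tr}\,X_k)$.

Besides $\Delta_{210}=B$, the generating function involves
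$$\begin{aligned}\Delta_{120}&=\det(eL,e,y_1),&\Delta_{111}&=\det(eL,e,y_1L),\\ \Delta_{021}&=\det(e,y_1,y_1L),&\Delta_{012}&=\det(e,y_1L,y_2L).\end{aligned}$$
The three triangles give
$$W=\Psi(B,\,-\Delta_{120}\det L,\,\Delta_{111})+\Psi(\Delta_{120},\Delta_{111},\Delta_{021})+\Psi\big(\Delta_{111},\,\det(e,y_1,y_2)\det L,\,\Delta_{012}\big).\tag{8.1}$$
The auxiliary variables are the moving zeros of $\Delta_{120}$, $\Delta_{111}$, $\tilde\Delta_{120}$, $\tilde\Delta_{111}$, $\tilde\Delta_{021}$ and $\tilde\Delta_{012}$. There are $9n-7$ of them.

For example, stationarity at a zero of $\Delta_{120}$ reads $\Delta_{111}^2=B\,\Delta_{021}$. The equation for $v_i$ reads $\mathrm e^{v_i}=\det L\cdot\Delta_{120}/\Delta_{111}$ at $u=u_i$.

## Appendix

We prove (A) and (B). Fix $q$ such that $e\notin\langle y_1,\dots,y_{N-1}\rangle$.

*Proof of (A).* First regard $\Delta_{\alpha\beta\gamma}$, with $1\le\beta<N$, as a polynomial in the entries of a constant matrix $L$. We show that it is irreducible.

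Consider the open set where the $\alpha+\gamma$ vectors $e,eL,\dots,eL^{\alpha-1},y_1,\dots,y_\gamma$ are independent. On it, the map
$$L\mapsto(eL,\dots,eL^\alpha,\ y_1L,\dots,y_\gamma L)$$
is a locally trivial fibration over an open subset of $(\mathbb C^N)^{\alpha+\gamma}$. Its fibres are affine spaces, since a point of the base prescribes $L$ on independent vectors.

Outside this open set there is a first $t$, with $1\le t\le\alpha-1$, such that $eL^t\in\langle e,\dots,eL^{t-1},y_1,\dots,y_\gamma\rangle$. The same fibration, with $t$ in place of $\alpha$, shows that this locus has codimension $N-t-\gamma\ge\beta+1\ge2$.

On the base, $\Delta_{\alpha\beta\gamma}$ is a determinant with $\beta$ fixed independent rows and $N-\beta$ free rows, which is irreducible. Hence it is a nonzero irreducible polynomial in $L$. Since $\Delta_{0N0}$ is a nonzero constant, this and (6.2) show that all $\lambda_{\alpha\beta\gamma}$ are nonzero for generic $K$.

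Now take a triangle (6.3). If $\beta=0$, use (6.2) to replace $f_2$ by $\Delta_{\alpha,\gamma+2,0}$; this does not change its zeros among invertible matrices. The three polynomials have different degrees in $L$, except for $f_1$ and $f_3$ when $\alpha=0$. In that case $f_1$ depends on $eL$, whereas $f_3$ depends only on $y_1L,\dots,y_{\gamma+1}L$, which are independent of $eL$. So no two members are proportional. Any two of them therefore vanish together only in codimension at least two.

For fixed spins and $u\notin C$, the map $K\mapsto L(u)$ is a linear bijection. As $u$ varies, the twists for which two members share a moving zero form a set of codimension at least one. The same argument applies to $\tilde L$. These conditions are constructible in the twist and the spins, so (A) holds generically.

*Proof of (B).* Write $y_{[\gamma]}=y_1\wedge\dots\wedge y_\gamma$ and $\kappa_r=eL\wedge\dots\wedge eL^r$, with $\kappa_0=1$. For $\alpha\ge1$, the rows of (6.1) that depend on $L$ have exterior product
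$$(e\wedge\kappa_{\alpha-1}\wedge y_{[\gamma]})\,\Lambda^{\alpha+\gamma}L .$$
The polyvector $\kappa_{\alpha-1}$ is divisible by $D_1\cdots D_{\alpha-1}$. For any $\alpha$-vector $\zeta$, (4.1) gives
$$(\zeta\wedge y_{[\gamma]})\,\Lambda^{\alpha+\gamma}(u-X_n)=\pi_\gamma\,\big(\zeta\,\Lambda^\alpha(u-X_n)\big)\wedge y_{[\gamma]},\tag{A.1}$$
and the right side is divisible by $\pi_\gamma d_\alpha^{[\gamma]}$. The remaining sites contribute $\tilde D_{\alpha+\gamma}$. So the second expression in (6.4) divides $\Delta_{\alpha\beta\gamma}$. For $\alpha=0$ one uses (A.1) with $\zeta=1$. For $\tilde\Delta_{\alpha\beta\gamma}$ the last site is absent.

We must show that the order of vanishing at each $c\in C$ is generically no higher. Write $L=MK$ and take $K=K_1\,\mathrm{diag}(1,t,\dots,t^{N-1})\,K_2$. Let $b_{[r]}$ be the exterior product of the first $r$ columns of $K_1$. Let $z_j$ be the rows of $K_2$, and $z_{[r]}=z_1\wedge\dots\wedge z_r$. Then
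$$\Lambda^rK=t^{r(r-1)/2}\big(b_{[r]}\otimes z_{[r]}+O(t)\big).$$
Up to sign, the coefficient of the lowest power of $t$ in $\Delta_{\alpha\beta\gamma}$ is
$$\det(y_0,\dots,y_{\beta-1},z_1,\dots,z_{\alpha+\gamma})\ \big\langle(e\wedge z_{[\alpha-1]}\wedge y_{[\gamma]})\Lambda^{\alpha+\gamma}M,\ b_{[\alpha+\gamma]}\big\rangle\prod_{r=1}^{\alpha-1}\big\langle(e\wedge z_{[r-1]})\Lambda^rM,\ b_{[r]}\big\rangle .$$
For $\alpha=0$ the factor $e\wedge z_{[\alpha-1]}$ is omitted. Since $K_1$ and $K_2$ are free, it suffices to show that each polyvector in this expression generically has exactly the order already found.

Apply the sites one at a time. The operator $\Lambda^r(u-X_m)/d_r^{(m)}$ is nonzero at $u=c$, by the definition of $d^{(m)}_r$. Since $\Lambda^r\mathbb C^N$ is an irreducible representation, a generic conjugate of this operator does not annihilate a given nonzero $r$-vector. This settles the sites $m<n$.

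For the site $n$, use (A.1) on the quotient $\mathbb C^N/\langle y_1,\dots,y_\gamma\rangle$; the factors in the product are the case $\gamma=0$. The triangular group of the flag of the $y_j$ preserves the space of matrices $X_n$ with the given $q$. It moves $e$ to any vector outside $\langle y_1,\dots,y_{N-1}\rangle$. The resulting polyvectors $e\wedge z_{[\alpha-1]}$ span the $\alpha$th exterior power of the quotient. So for generic $p$ and $z_j$, the operator $\Lambda^\alpha(u-X_n)/d_\alpha^{[\gamma]}$ at $u=c$ does not annihilate $e\wedge z_{[\alpha-1]}$.

These are finitely many nonempty open conditions on an irreducible variety, so they hold together. This proves (B).
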